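\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
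\newcommand{\io}{\in\mathbb{N}}
\newcommand{\seq}[2]{\langle#1\colon\ #2\rangle}
\newcommand{\seqn}[1]{\langle#1\colon\ n\io\rangle}
\newcommand{\seqk}[1]{\langle#1\colon\ k\io\rangle}

\begin{document}

\title[Grothendieck without Nikodym: a short construction]{A short construction under $\frakp=\frakc$ of a Grothendieck Boolean algebra without the Nikodym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sobota and Zdomskyy, which extends a result of Talagrand, that under $\frakp=\frakc$ the Grothendieck property of a Boolean algebra does not imply its Nikodym property. Each new generator is obtained from a $[0,1]$-valued function and an independent random variable, so that the balancing of sets in the earlier proofs becomes a linear problem, solved by the Hahn--Banach theorem. The resulting algebra even has Haydon's subsequential separation property.
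\end{abstract}

\maketitle

\section{Introduction}

A Banach space is called \textit{Grothendieck} when the weak and weak* topologies of its dual have the same convergent sequences. If this is true of the space $C(St(\aA))$ of continuous real functions on the Stone space of a Boolean algebra $\aA$, then $\aA$ is said to have \textit{the Grothendieck property}. The algebra $\aA$ has \textit{the Nikodym property} when a sequence of bounded finitely additive signed measures on $\aA$ must be bounded in the variation norm as soon as it is bounded at each element of $\aA$.

Both properties hold for $\sigma$-complete algebras (Grothendieck \cite{Gro53}, And\^{o} \cite{And61}). Schachermayer \cite{Sch82} showed that the algebra of Jordan measurable subsets of $[0,1]$ has only the Nikodym property. An algebra having only the Grothendieck property was first obtained by Talagrand \cite{Tal84}, from the Continuum Hypothesis. G\l odkowski and Widz \cite{GW25} streamlined his argument and forced an example of size $\omega_1<\frakc$. Independently, Sobota and Zdomskyy weakened Talagrand's hypothesis as follows.

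\begin{theorem}[{\cite[Theorem 1.1]{SZ23}}]\label{theorem:main}
If $\frakp=\frakc$, then some Boolean algebra has the Grothendieck property and fails the Nikodym property.
\end{theorem}

Here $\frakc$ is the continuum and $\frakp$ is the pseudo-intersection number. All we need to know about $\frakp$ is Bell's theorem \cite{Bel81}: \textit{given fewer than $\frakp$ dense subsets of a non-empty $\sigma$-centered preordered set, there is a filter meeting each of them.} The equality $\frakp=\frakc$ follows from Martin's axiom, and in particular from the Continuum Hypothesis.

The purpose of this paper is to give a simpler proof of Theorem \ref{theorem:main}. From Talagrand we take the measures which witness the failure of the Nikodym property, and the plan of adding one generator at a time while compensating for its effect on these measures. From Sobota and Zdomskyy we take the idea of a $\sigma$-centered poset whose conditions carry finite subsets of the algebra built so far. The simplification comes from two changes.

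First, \textit{we construct functions instead of sets}. A new generator has the form $\{\xi<f\}$, where $0\le f\le1$ and $\xi$ is a uniform random variable independent of the old algebra. Unlike a set, the function $f$ admits small corrections of either sign, and these are supplied by the Hahn--Banach theorem and a classical moment estimate. This replaces Talagrand's combinatorial lemma (\cite[Lemma 3.1]{SZ23}). It also removes the quantitative approximation by clopen sets which is part of property (T) in \cite{SZ23} and of the notion of a balanced algebra in \cite{GW25}.

Second, \textit{the recursion handles antichains instead of sequences of measures}. The corrections vanish on those members of an antichain on which $f$ has been prescribed, so we obtain a purely algebraic separation property, which implies the Grothendieck property. Limit measures and their Lebesgue decompositions are thus absent from the construction.

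Our algebra consists of subsets of an uncountable product space, whereas those in \cite{GW25,SZ23,Tal84} consist of Borel subsets of the Cantor space; this makes no difference to Theorem \ref{theorem:main}. Apart from Bell's theorem, the proof relies only on textbook analysis.

\section{Preliminaries, property (W), and a separation property}

We work in the space
\[\Omega=\{-1,1\}^{\N}\times(0,1)^{\frakc},\]
with the product $\lambda$ of the uniform probability measures. Its coordinates are denoted by $r_n$ ($n\io$) and $\xi_\alpha$ ($\alpha<\frakc$), and $\Sigma$ is the $\sigma$-algebra they generate. Note that $|\Sigma|=\frakc$. The norm of $L_p=L_p(\lambda)$ is written $\|\cdot\|_p$.

Let $\bB$ be a subalgebra of $\Sigma$. A function is \textit{$\bB$-simple} if it is a linear combination of characteristic functions $\chi_A$ with $A\in\bB$. We write $\sigma(\bB)$ for the $\sigma$-algebra generated by $\bB$, and
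\[\bB[B]=\{(A\cap B)\cup(A'\sm B)\colon\ A,A'\in\bB\}\]
for the algebra generated by $\bB$ and a set $B$. For $n\io$, $h\in L_1$, and $A\in\Sigma$ put
\[V_n=\{r_n=1\},\qquad\mu_n(h)=n\int hr_n\,d\lambda,\qquad\mu_n(A)=\mu_n(\chi_A).\]

\subsection{Property (W)}

The invariant of the construction is the following weak form of condition (T.2) from \cite{SZ23}, which goes back to \cite{Tal84}.

\begin{definition}
Let $\eps>0$. A subalgebra $\fF$ of $\Sigma$ is \textit{$\eps$-good} if it is finite and $|\mu_n(A)|\le\eps$ whenever $A\in\fF$ and $V_n\notin\fF$. A subalgebra $\bB$ of $\Sigma$ has \textit{property (W)} if it contains all the sets $V_n$ and, for every $\eps>0$, each finite subset of $\bB$ is contained in an $\eps$-good subalgebra of $\bB$.
\end{definition}

\begin{remark}\label{remark:convex}
An $\fF$-simple function $h\colon\Omega\to[0,1]$ is a convex combination of characteristic functions of members of $\fF$. So, if $\fF$ is $\eps$-good and $V_n\notin\fF$, then $|\mu_n(h)|\le\eps$.
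\end{remark}

\begin{remark}\label{remark:union}
By independence, the algebra generated by $V_0,\ldots,V_m$ is $\eps$-good for every $\eps>0$. Hence the algebra generated by all the sets $V_n$ has property (W). It is also clear that property (W) passes to unions of chains.
\end{remark}

\begin{lemma}\label{lemma:no_nik}
If $\bB$ has property (W), then $\mu_n(A)\to0$ for every $A\in\bB$, and $\bB$ fails the Nikodym property.
\end{lemma}
\begin{proof}
Given $\eps>0$, the set $A$ belongs to an $\eps$-good algebra. That algebra contains only finitely many of the sets $V_n$, so $|\mu_n(A)|\le\eps$ for all large $n$. On the other hand, $\mu_n(V_n)=n/2$.
\end{proof}

\subsection{A sufficient condition for the Grothendieck property}

An \textit{antichain} is a sequence of pairwise disjoint elements. The next notion is due to Haydon \cite{Hay01}; see also \cite{KS13}, where it is phrased in terms of the antichain $Y_0,H_0\sm Y_0,Y_1,H_1\sm Y_1,\ldots$

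\begin{definition}
A Boolean algebra $\aA$ has \textit{the subsequential separation property} if, for every antichain $\seqk{H_k}$ in $\aA$ and all elements $Y_k\le H_k$, there is $B\in\aA$ such that $B\wedge H_k=Y_k$ for infinitely many $k$.
\end{definition}

The following lemma is Haydon's as well \cite[6.3]{Hay01}. We include the standard argument (cf.\ \cite{Tal80,SZ23}). It uses the Kadec--Pe\l czy\'nski--Rosenthal splitting lemma \cite[Lemma 5.2.8]{AK06}, which together with the Dunford--Pettis theorem says: \textit{if $\rho$ is a finite measure, then every bounded sequence in $L_1(\rho)$ has a subsequence $\seqn{h_n}$ such that $\seqn{h_n-h_n\chi_{S_n}}$ converges weakly for some pairwise disjoint measurable sets $S_n$.}

\begin{lemma}\label{lemma:ssp}
The subsequential separation property implies the Grothendieck property.
\end{lemma}
\begin{proof}
Let $\aA$ have the subsequential separation property, and identify it with the algebra of clopen subsets of $K=St(\aA)$. If $C(K)$ is not Grothendieck, then there is a weak* null sequence $\seqn{\rho_n}$ of Radon measures on $K$ with no weakly convergent subsequence. Apply the splitting lemma in $L_1(\sum_n2^{-n}|\rho_n|)$. After passing to a subsequence, we get pairwise disjoint Borel sets $S_n$ such that, for $\tau_n=\rho_n\restriction S_n$, the measures $\rho_n-\tau_n$ converge weakly. Then the measures $\tau_n$ converge weak* and $\liminf_n\|\tau_n\|>0$. So, once finitely many terms are dropped, the measures
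\[\nu_n=\frac{\tau_{2n}-\tau_{2n+1}}{\|\tau_{2n}\|+\|\tau_{2n+1}\|}\]
form a weak* null sequence. They have norm $1$ and are concentrated on the pairwise disjoint sets $T_n=S_{2n}\cup S_{2n+1}$.

Let $\theta$ be a weak* cluster point of $\seqn{|\nu_n|}$. We choose $n_0<n_1<\ldots$ and pairwise disjoint clopen sets $H_k$ with
\[|\nu_{n_k}|(H_k)>0.9\quad\text{and}\quad\theta(H_0\cup\ldots\cup H_k)<0.1.\]
At step $k$ let $U=\bigcup_{j<k}H_j$. Since $\theta(U)<0.1$ and $\theta(T_n)\to0$, there is an arbitrarily large $n_k$ with $|\nu_{n_k}|(U)<0.1$ and $\theta(U\cup T_{n_k})<0.1$. Take $H_k=U'\sm U$, where $U'$ is a clopen set sufficiently close to $T_{n_k}$ in the measure $\theta+|\nu_{n_k}|$.

Now pick clopen sets $Y_k\sub H_k$ with $|\nu_{n_k}(Y_k)|>0.4$, and a clopen set $B$ with $B\cap H_k=Y_k$ for infinitely many $k$. For these $k$ we have $|\nu_{n_k}(B)|>0.4-0.1$, contradicting $\nu_n(B)\to0$.
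\end{proof}

\section{Extending algebras with property (W)}\label{sec:ext}

Throughout this section we fix:
\begin{itemize}
\item an algebra $\bB$ with property (W),
\item an antichain $\seqk{H_k}$ in $\bB$ and sets $Y_k\in\bB$ with $Y_k\sub H_k$,
\item an enumeration $\{C_j\colon j\io\}$ of the algebra $\cC\sub\bB$ generated by all the sets $H_k$, $Y_k$, $V_n$.
\end{itemize}
Our aim is to adjoin a set $B$ with $B\cap H_k=Y_k$ for infinitely many $k$, without losing property (W).

The analytic tool is a dual form of the local Khintchine inequality. Its short proof, which follows classical lines, is given in the appendix.

\begin{lemma}\label{lemma:khintchine}
Let $\varphi_1,\ldots,\varphi_d$ be bounded functions, orthonormal in $L_2$. There are $t\io$ and $c>0$ with the following property. If $\psi_1,\ldots,\psi_d\in L_2$ satisfy $\sum_i\|\psi_i-\varphi_i\|_2\le c$ and $v=\seq{v_{i,n}}{1\le i\le d,\ n\ge t}$ is a square summable family of reals, then there is $g\in L_\infty$ such that $\|g\|_\infty\le\|v\|_{\ell_2}/c$ and
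\[\int g\psi_ir_n\,d\lambda=v_{i,n}\qquad(1\le i\le d,\ n\ge t).\]
\end{lemma}

For a finite set $\fF\sub\bB$ and $h\in L_1$ let
\[\|h\|_\fF=\|h\|_1+\sup\{|\mu_n(h\chi_A)|\colon\ n\io,\ A\in\fF\}\in[0,\infty],\]
where $\sup\emptyset=0$. This functional is subadditive, absolutely homogeneous, and lower semicontinuous on $L_1$, and it increases with $\fF$. By Lemma \ref{lemma:no_nik} it is finite on $\bB$-simple functions.

\begin{definition}
Let $I\sub\N$ be finite. A $\cC$-simple function $f$ is \textit{$I$-admissible} if $f=\chi_{Y_k}$ on $H_k$ for each $k\in I$, and $0<f<1$ outside $\bigcup_{k\in I}H_k$.
\end{definition}

The next lemma is the main step of the proof.

\begin{lemma}\label{lemma:step}
Let $f$ be $I$-admissible, $\fF\sub\bB$ finite, and $\eps>0$. Then there are $k\notin I$ and a rational-valued $(I\cup\{k\})$-admissible function $f'$ such that $\|f'-f\|_\fF<\eps$.
\end{lemma}
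\begin{proof}
Put $D=\Omega\sm\bigcup_{j\in I}H_j$. Below, $k$ ranges over $\N\sm I$ and all limits are taken as $k\to\infty$. Note that $H_k\sub D$ and $\lambda(H_k)\to0$.

For each $k$ choose a $2^{-k}$-good algebra $\gG_k\sub\bB$ containing $\fF$, the level sets of $f$, and the sets $D,H_k,Y_k,C_0,\ldots,C_k$. Using conditional expectations, define orthogonal projections in $L_2$ by
\[Ph=\chi_D\cdot\EE(h\mid\sigma(\cC)),\qquad P_kh=\chi_{D\sm H_k}\cdot\EE(h\mid\gG_k\cap\cC).\]
We let $P_kh$ vanish on the null atoms of $\gG_k\cap\cC$, so that $|P_kh|\le\|h\|_\infty$ everywhere. If $h$ is $\cC$-simple and vanishes outside $D$, then $P_kh=h-h\chi_{H_k}$ in $L_2$ for all large $k$. Such functions are dense in the range of $P$, so $\|P_kh-h\|_2\to0$ for every $h$ in this range.

Let $\varphi_1,\ldots,\varphi_d$ be an orthonormal basis of the linear span of the bounded functions $P\chi_A$, $A\in\fF$, and let $t$ be given by Lemma \ref{lemma:khintchine}. On $H_k$ we have to change $f$ by
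\[u_k=\chi_{Y_k}-f\chi_{H_k}.\]
Since $|u_k|\le\chi_{H_k}$, Bessel's inequality gives
\[\sum_{i,n}\Big(\int u_k\varphi_ir_n\,d\lambda\Big)^2\le\sum_i\|u_k\varphi_i\|_2^2\to0.\]
For large $k$ we may therefore apply Lemma \ref{lemma:khintchine} with $\psi_i=P_k\varphi_i$, obtaining functions $g_k$ such that $\|g_k\|_\infty\to0$ and
\begin{equation}\label{eq:correction}
\int g_k(P_k\varphi_i)r_n\,d\lambda=-\int u_k\varphi_ir_n\,d\lambda\qquad(1\le i\le d,\ n\ge t).
\end{equation}
Put $w_k=u_k+P_kg_k$. Then $\|w_k\|_1\to0$. On $D$ the function $f$ takes finitely many values, all in $(0,1)$, so $f+w_k$ is $(I\cup\{k\})$-admissible for large $k$. For such $k$, and for $A\in\fF$ and $n\io$, we estimate $\mu_n(w_k\chi_A)$ in three cases.
\begin{enumerate}[(a),itemsep=1mm]
\item If $n<t$, then $|\mu_n(w_k\chi_A)|\le t\|w_k\|_1$.
\item If $V_n\notin\gG_k$, then $|\mu_n(w_k\chi_A)|\le2\cdot2^{-k}$, by Remark \ref{remark:convex} applied to the $\gG_k$-simple functions $(f+w_k)\chi_A$ and $f\chi_A$.
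\item If $n\ge t$ and $V_n\in\gG_k$, then the self-adjoint operator $P_k$ commutes with multiplication by $r_n$. Hence \eqref{eq:correction} says that $w_kr_n$ is orthogonal to every $\varphi_i$, and so to $P\chi_A$. As $w_kr_n$ lies in the range of $P$, it is orthogonal to $\chi_A$ too, that is, $\mu_n(w_k\chi_A)=0$.
\end{enumerate}
Thus $\|w_k\|_\fF\to0$. Fix a large $k$ with $\|w_k\|_\fF<\eps$. Since $\|\chi_C\|_\fF<\infty$ for $C\in\cC$, we get $f'$ by moving the finitely many values of $f+w_k$ on $D\sm H_k$ to sufficiently close rationals.
\end{proof}

We now pass to a limit, by means of Bell's theorem.

\begin{lemma}\label{lemma:limit}
If $|\bB|<\frakp$, then there is a $\sigma(\cC)$-measurable function $f\colon\Omega\to[0,1]$ such that:
\begin{enumerate}[label=\textup{(F.\arabic*)}]
\item $f=\chi_{Y_k}$ on $H_k$ for infinitely many $k$,
\item for every finite $\eE\sub\bB$ and integer $j\ge1$ there are a $1/j$-good algebra $\fF$ with $\eE\sub\fF\sub\bB$ and an $\fF$-simple function $h\colon\Omega\to[0,1]$ with $\|f-h\|_\fF\le1/j$.
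\end{enumerate}
\end{lemma}
\begin{proof}
Let $\PP$ be the set of all quadruples $e=\langle I_e,f_e,\fF_e,\eps_e\rangle$, where $I_e\sub\N$ and $\fF_e\sub\bB$ are finite, $f_e$ is a rational-valued $I_e$-admissible function, and $\eps_e>0$. It is non-empty, as the constant $1/2$ is $\emptyset$-admissible. Declare $e'\le e$ if
\[I_{e'}\supseteq I_e,\qquad\fF_{e'}\supseteq\fF_e,\qquad\|f_{e'}-f_e\|_{\fF_e}+\eps_{e'}\le\eps_e.\]
This relation is transitive by the triangle inequality. There are only countably many pairs $\langle I_e,f_e\rangle$. Finitely many conditions sharing such a pair have a common lower bound, obtained by taking the union of the sets $\fF_e$ and the least of the numbers $\eps_e$. So $\PP$ is $\sigma$-centered.

For finite $\eE\sub\bB$ and $j\ge1$, let $\DD(\eE,j)$ consist of those $e$ for which $|I_e|\ge j$, $\eps_e\le1/j$, $\fF_e$ is a $1/j$-good algebra containing $\eE$, and $f_e$ is $\fF_e$-simple. This set is dense. Indeed, given $e\in\PP$, apply Lemma \ref{lemma:step} $j$ times to get $I'\supseteq I_e$ with $|I'|\ge j$ and a rational-valued $I'$-admissible $f'$ with $\|f'-f_e\|_{\fF_e}\le\eps_e/2$. Let $\fF'\sub\bB$ be a $1/j$-good algebra containing $\fF_e$, $\eE$, and the level sets of $f'$. Then $\langle I',f',\fF',\min(\eps_e/2,1/j)\rangle$ is a member of $\DD(\eE,j)$ below $e$.

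There are at most $|\bB|<\frakp$ sets $\DD(\eE,j)$, so some filter $G\sub\PP$ meets them all. The net $\seq{f_e}{e\in G}$ is Cauchy in $L_1$; let $f$ be its limit. The set $I=\bigcup_{e\in G}I_e$ is infinite, and for $k\in I$ the functions $f_e$ are eventually equal to $\chi_{Y_k}$ on $H_k$. We can thus choose a $\sigma(\cC)$-measurable version of $f$ with values in $[0,1]$ which equals $\chi_{Y_k}$ at every point of $H_k$, for all $k\in I$. This gives (F.1). By lower semicontinuity, $\|f-f_e\|_{\fF_e}\le\eps_e$ for every $e\in G$. Taking $e\in G\cap\DD(\eE,j)$, we get (F.2) with $\fF=\fF_e$ and $h=f_e$.
\end{proof}

It remains to turn the function into a set.

\begin{lemma}\label{lemma:extension}
Suppose that $|\bB|<\frakp$ and that the coordinate $\xi_\alpha$ is independent of $\sigma(\bB)$. Then there is $B\in\Sigma$ such that $\bB[B]$ has property (W) and $B\cap H_k=Y_k$ for infinitely many $k$. Moreover, $B$ belongs to the $\sigma$-algebra generated by $\bB$ and $\xi_\alpha$.
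\end{lemma}
\begin{proof}
Take $f$ from Lemma \ref{lemma:limit} and put
\[B=\{\xi_\alpha<f\}.\]
Since $0<\xi_\alpha<1$ everywhere, (F.1) yields $B\cap H_k=Y_k$ for infinitely many $k$.

Every finite subset of $\bB[B]$ lies in $\eE[B]$ for some finite algebra $\eE\sub\bB$. Given $j\ge1$, let $\fF$ and $h$ be as in (F.2). It suffices to check that $\fF[B]$ is $3/j$-good. So let $V_n\notin\fF[B]$ and $E=(A\cap B)\cup(A'\sm B)$ with $A,A'\in\fF$. Integrating first with respect to $\xi_\alpha$, we get
\begin{align*}
\mu_n(E)&=\mu_n\big(f\chi_A+(1-f)\chi_{A'}\big)\\
&=\mu_n\big(h\chi_A+(1-h)\chi_{A'}\big)+\mu_n\big((f-h)\chi_A\big)-\mu_n\big((f-h)\chi_{A'}\big).
\end{align*}
Each of the three terms has absolute value at most $1/j$: the first by Remark \ref{remark:convex}, the other two by (F.2).
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}

In view of Lemmas \ref{lemma:no_nik} and \ref{lemma:ssp}, it is enough to prove the following.

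\begin{theorem}\label{theorem:ssp}
If $\frakp=\frakc$, then there is a subalgebra $\aA$ of $\Sigma$ with property (W) and the subsequential separation property.
\end{theorem}
\begin{proof}
Consider all sequences $\seqk{\langle H_k,Y_k\rangle}$ of pairs of members of $\Sigma$ such that the sets $H_k$ are pairwise disjoint and $Y_k\sub H_k$. There are $\frakc$ of them, so they can be listed as $\seq{s_\alpha}{\alpha<\frakc}$ with each one occurring cofinally often. Let $\Sigma_\alpha$ be the $\sigma$-algebra generated by the coordinates $r_n$ ($n\io$) and $\xi_\beta$ ($\beta<\alpha$). Thus $\xi_\alpha$ is independent of $\Sigma_\alpha$.

We define an increasing chain of algebras $\bB_\alpha\sub\Sigma_\alpha$ ($\alpha<\frakc$) with property (W) and with $|\bB_\alpha|\le\max(|\alpha|,\omega)<\frakp$. Let $\bB_0$ be generated by the sets $V_n$, and take unions at limit stages (see Remark \ref{remark:union}). If all the sets occurring in $s_\alpha$ belong to $\bB_\alpha$, let $\bB_{\alpha+1}=\bB_\alpha[B]$, where $B$ is given by Lemma \ref{lemma:extension} for $\bB_\alpha$, $s_\alpha$, and $\xi_\alpha$. Otherwise let $\bB_{\alpha+1}=\bB_\alpha$.

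The algebra $\aA=\bigcup_{\alpha<\frakc}\bB_\alpha$ has property (W). Let $\seqk{H_k}$ be an antichain in $\aA$, and let $Y_k\in\aA$ with $Y_k\sub H_k$. As $\frakc$ has uncountable cofinality, all these sets lie in one $\bB_\beta$, and the sequence of pairs $\langle H_k,Y_k\rangle$ equals $s_\alpha$ for some $\alpha\ge\beta$. The set $B$ adjoined at stage $\alpha$ satisfies $B\cap H_k=Y_k$ for infinitely many $k$.
\end{proof}

\section{Open questions}

As far as we know, it remains open whether the conclusion of Theorem \ref{theorem:main} is provable in ZFC; see \cite[Question 5.1]{SZ23} and the introduction of \cite{SZu25}. Theorem \ref{theorem:ssp} suggests a more combinatorial version of that problem.

\begin{question}
Does ZFC prove that some Boolean algebra with the subsequential separation property fails the Nikodym property?
\end{question}

The equality $\frakp=\frakc$ served only to make Lemma \ref{lemma:extension} applicable at every stage. A better cardinal bound in that lemma would therefore weaken the hypothesis of Theorem \ref{theorem:main}.

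\begin{question}
Can $\frakp$ be replaced in Lemma \ref{lemma:extension} by the additivity of the meager ideal, or by the bounding number $\mathfrak{b}$?
\end{question}

\section*{Appendix. Proof of Lemma \ref{lemma:khintchine}}

The $L_2$ estimate below is Zygmund's argument for Rademacher series on a set of positive measure \cite[Chapter V, \S8]{Zyg59}, carried out for several weights at once; see \cite{Ver10} for a related weighted inequality. The passage to $L_1$ through fourth moments and the final dualization are classical too.

\begin{proof}[Proof of Lemma \ref{lemma:khintchine}]
If $d=0$, then $g=0$ works, so let $d\ge1$. The products $r_mr_n$ with $m<n$ are orthonormal. By Bessel's inequality, applied to the functions $\varphi_i\varphi_j$, there is $t\io$ such that
\[\sum_{i,j}\ \sum_{\substack{m,n\ge t\\m\neq n}}\Big(\int\varphi_i\varphi_jr_mr_n\,d\lambda\Big)^2\le\frac14.\]
Put $L=2\sum_i\|\varphi_i\|_\infty$ and $c=1/(6L^2)$.

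Let $a=\seq{a_{i,n}}{1\le i\le d,\ n\ge t}$ be finitely supported with $\|a\|_{\ell_2}=1$, and put
\[p_i=\sum_{n\ge t}a_{i,n}r_n,\qquad p=\sum_i\varphi_ip_i.\]
In the expansion
\[\|p\|_2^2=\sum_{i,j,m,n}a_{i,m}a_{j,n}\int\varphi_i\varphi_jr_mr_n\,d\lambda\]
the terms with $m=n$ add up to $1$. By the Cauchy--Schwarz inequality, the sum of the remaining terms has absolute value at most $1/2$. Hence $\|p\|_2^2\ge1/2$. Expanding the fourth power gives $\|p_i\|_4^4\le3(\sum_na_{i,n}^2)^2\le3$, so $\|p\|_4\le L$. By H\"older's inequality,
\[\|p\|_1\ge\frac{\|p\|_2^3}{\|p\|_4^2}\ge\frac{1}{3L^2}=2c.\]
Consequently,
\[\Big\|\sum_i\psi_ip_i\Big\|_1\ge\|p\|_1-\sum_i\|\psi_i-\varphi_i\|_2\|p_i\|_2\ge c.\]
By homogeneity, $\|\sum_{i,n}a_{i,n}\psi_ir_n\|_1\ge c\|a\|_{\ell_2}$ for every finitely supported $a$. Therefore
\[\sum_{i,n}a_{i,n}\psi_ir_n\longmapsto\sum_{i,n}a_{i,n}v_{i,n}\]
is a well-defined linear functional of norm at most $\|v\|_{\ell_2}/c$ on a subspace of $L_1$. A norm-preserving extension of it to $L_1$ is represented by the required function $g\in L_\infty$.
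\end{proof}

\begin{thebibliography}{99}

\bibitem{AK06} F. Albiac, N.J. Kalton, \textit{Topics in Banach Space Theory}, Graduate Texts in Mathematics 233, Springer, 2006.

\bibitem{And61} T. And\^{o}, \textit{Convergent sequences of finitely additive measures}, Pacific J. Math. 11 (1961), 395--404.

\bibitem{Bel81} M.G. Bell, \textit{On the combinatorial principle $P(\frakc)$}, Fund. Math. 114 (1981), 149--157.

\bibitem{GW25} D. G\l odkowski, A. Widz, \textit{Epic math battle of history: Grothendieck vs Nikodym}, J. Funct. Anal. 288 (2025), Paper No. 110757.

\bibitem{Gro53} A. Grothendieck, \textit{Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. 5 (1953), 129--173.

\bibitem{Hay01} R. Haydon, \textit{Boolean rings that are Baire spaces}, Serdica Math. J. 27 (2001), 91--106.

\bibitem{KS13} P. Koszmider, S. Shelah, \textit{Independent families in Boolean algebras with some separation properties}, Algebra Universalis 69 (2013), 305--312.

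\bibitem{Sch82} W. Schachermayer, \textit{On some classical measure-theoretic theorems for non-sigma-complete Boolean algebras}, Dissertationes Math. 214 (1982).

\bibitem{SZ23} D. Sobota, L. Zdomskyy, \textit{Construction under Martin's axiom of a Boolean algebra with the Grothendieck property but without the Nikodym property}, arXiv preprint, December 2023.

\bibitem{SZu25} D. Sobota, T. \.{Z}uchowski, \textit{The Nikodym and Grothendieck properties of Boolean algebras and rings related to ideals}, arXiv:2510.19744.

\bibitem{Tal80} M. Talagrand, \textit{Un nouveau $C(K)$ qui poss\`ede la propri\'et\'e de Grothendieck}, Israel J. Math. 37 (1980), 181--191.

\bibitem{Tal84} M. Talagrand, \textit{Propri\'et\'e de Nikodym et propri\'et\'e de Grothendieck}, Studia Math. 78 (1984), 165--171.

\bibitem{Ver10} M. Veraar, \textit{On Khintchine inequalities with a weight}, Proc. Amer. Math. Soc. 138 (2010), 4119--4121.

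\bibitem{Zyg59} A. Zygmund, \textit{Trigonometric Series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
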